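\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\E{\mathcal E}
\def\cR{\mathcal R}
\def\cL{\mathcal L}
\def\cB{\mathcal B}
\def\sd{\mathsf d}
\def\eps{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\arccot}{\operatorname{arccot}}

\title[The range of the trace operator]{The range of the trace operator for Sobolev functions in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
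Let $\mu$ be a nondegenerate Gaussian measure on a separable Banach space $X$. For every open convex set $\O\subset X$ and every $1<p<\infty$ we determine the range of the trace operator on $W^{1,p}(\O,\mu)$, and we construct a bounded linear right inverse that does not depend on $p$. The range is described by a weighted $L^p$ norm and a double integral of Gagliardo type, which compares the values of a boundary function at the exit points of two independent Gaussian rays with the same origin.

The same integral works on the level surfaces, not necessarily convex, considered by Celada and Lunardi: a function in $L^r$ of the surface measure, with $r>p$, is a trace if and only if the integral is finite. This is false for $r=p$. It follows that on the corresponding sublevel sets every bounded $W^{1,p}$ function has a $W^{1,p}$ extension to $X$.
\end{abstract}

\maketitle

\section{Introduction}

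Throughout the paper $X$ is a separable Banach space, $\mu$ is a nondegenerate centered Gaussian measure on $X$, $H$ is its Cameron--Martin space and $D$ is the gradient along $H$. We study the boundary values of the elements of $W^{1,p}(\O,\mu)$, $1<p<\infty$, for two classes of sets $\O$:
\begin{enumerate}
\item all open convex sets, with no regularity assumption;
\item the sets $\{G<0\}$, where $G\in W^{2,q}(X,\mu)$ for every $q$ and $1/|DG|_H$ has finite moments of all orders near $G^{-1}(0)$.
\end{enumerate}
In both cases the boundary $\Sigma$ carries the Hausdorff--Gauss measure $\rho$ of \cite{FP}.

The trace operator for the second class was introduced by Celada and Lunardi \cite{CL}. They identified its range, as an interpolation space, when $\O$ is a halfspace, and they left the problem open for all other sets, Hilbert balls included. Our purpose is to describe this range, that is, to prove an infinite dimensional version of Gagliardo's theorem \cite{Gag}. The classical norm gives little guidance: its kernel depends on the dimension, and two independent points of an infinite dimensional $X$ are almost surely at infinite distance along $H$.

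We replace it by the following construction. For $x\in\O$ and $z\in X$ we follow the \emph{ray} $\theta\mapsto x\cos\theta+z\sin\theta$ until it leaves $\O$, at a time $\sigma=\sigma(x,z)$ and at a point $y=y(x,z)\in\Sigma$. Let $\cR_x$ be the set of those $z$ for which this happens. For $f:\Sigma\to\R$ we set
\begin{equation}\label{semi}
[f]_p^p:=\int_\O\int_{\cR_x}\int_{\cR_x}\frac{|f(y(x,z))-f(y(x,z'))|^p}{(\sigma(x,z)+\sigma(x,z'))^p}\,\mu(dz)\,\mu(dz')\,\mu(dx).
\end{equation}
This is the integral of $|f(y)-f(y')|^p$ against a measure on $\Sigma\times\Sigma$ that depends only on $\O$, $\mu$ and $p$. It involves neither charts nor a defining function.

Our first main result is Theorem \ref{ThC}. If $\O$ is any open convex set, then $f$ is the trace of an element of $W^{1,p}(\O,\mu)$ if and only if
\begin{equation}\label{norm}
\|f\|_{B_p}^p:=[f]_p^p+\int_\O\int_{\cR_x}\frac{|f(y(x,z))|^p}{(\sigma(x,z)+g(x)+|Dg(x)|_H)^p}\,\mu(dz)\,\mu(dx)<\infty ,
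\end{equation}
where $1-g$ is the Minkowski functional of $\O$ with respect to a fixed point of $\O\cap H$. This norm is equivalent to the quotient norm, and a single explicit linear operator lifts boundary data to $\O$ for all $p$. For the unit ball of a Hilbert space the last term may be replaced by $\int_\Sigma|f(y)|^p\|Q^{1/2}y\|^{1-p}\rho(dy)$, where $Q$ is the covariance of $\mu$. The theorem also covers nonsmooth sets, such as the unit ball of the classical Wiener space.

Our second main result is Theorem \ref{ThR}. If $\O$ is in the second class and $f\in L^r(\Sigma,\rho)$ for some $r>p$, then $f$ is the trace of an element of $W^{1,p}(\O,\mu)$ if and only if $[f]_p<\infty$. In this case $f$ has a lifting to the whole space, with
\begin{equation}\label{liftR}
\|\E f\|_{W^{1,p}(X,\mu)}\le C\big([f]_p+\|f\|_{L^r(\Sigma,\rho)}\big).
\end{equation}
There is no loss in the exponent of the gradient. In particular the bounded traces are completely characterized. As a consequence we obtain an extension operator from $W^{1,p}(\O,\mu)$ to $W^{1,q}(X,\mu)$ for every $q<p$, which loses nothing on bounded functions. An example shows that \eqref{liftR} fails for $r=p$. For the second class we do not characterize the traces that belong to no $L^r$ with $r>p$, and we do not treat $p=1$.

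The necessity of these conditions rests on the one dimensional Hardy inequality along rays; this is the subject of section \ref{sect:exit}. The main work is the construction of liftings, since there are no Whitney cubes and no doubling property. On a convex set we average $f(y(x,z))$ in $z$ with a weight comparable to $1/\sigma$. A nonlinear Cameron--Martin shift moves the origin of each ray while keeping its exit point fixed, and this allows us to differentiate the average without differentiating $f$. On a level surface we use Mehler averages over thin layers. Two points in consecutive layers lie, with overwhelming probability, on a ray that exits soon afterwards, so they can be compared through a single boundary value.

After \cite{CL}, the kernel of the trace operator was studied in \cite{AMM2}, and the integration by parts formula was extended to open convex sets in \cite{AMM1}. Extension operators for balls and ellipsoids in $\ell^2$ were recently constructed in \cite{WZZ,WYZZZ}. The paper \cite{WYZZZ} also gives $L^p$ bounds for traces on a class of convex sets, for $p\geq2$ and a surface measure different from $\rho$. Convex sets need not be extension domains \cite{BPS,WYZZZ}, and we use no extension theorem. As far as we know, the range of the trace had not been determined for any curved boundary depending on infinitely many variables.

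Several of our tools have well known models. The rotation of a Gaussian pair is the device of Maurey and Pisier \cite{Pis}. Averaging Hardy's inequality over lines is due to Davies \cite[\S1.5]{Dav}, and traces along lines in $\R^n$ are studied in \cite{EGMO}. Proposition \ref{Santalo} is an analogue of the formulae of Rice and Santal\'o. The lifting for convex sets is a Gaussian version of mean value interpolation \cite{JSW,DF}, and Lemma \ref{approx} follows an idea of Hino \cite{Hino}.

\section{Notation and preliminaries}

From now on $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the norm and the scalar product of $H$, $\|\cdot\|$ is the norm of $X$, and $L$ is the Ornstein--Uhlenbeck operator. The measurable linear functional associated with $h\in H$ is $\hat h$. We fix an orthonormal basis $(e_k)$ of $H$ such that the $\hat e_k$ belong to $X^*$ and separate the points of $X$. We also fix $p\in(1,\infty)$ and a nonincreasing Lipschitz function $\chi$ with $\chi=1$ on $(-\infty,5/4]$ and $\chi=0$ on $[2,\infty)$. Constants $C$ may depend on $\mu$, on the domain and on the exponents, but not on functions or scales.

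We use three standard facts, see \cite[Ch.~4, 5]{Boga}. First, a Borel function $u$ that is Lipschitz along $H$ with constant $a$ belongs to every $W^{1,q}(X,\mu)$, satisfies $|Du|\le a$, and
\begin{equation}\label{conc}
\mu\Big\{u\geq\int u\,d\mu+t\Big\}\le e^{-t^2/2a^2},\qquad t>0 .
\end{equation}
Second, for $0<s\le1$ let $P_s\varphi(x):=\int\varphi(x\cos s+z\sin s)\mu(dz)$. Then $P_s$ maps $L^q(X,\mu)$ into $W^{1,q}(X,\mu)$ for $1<q<\infty$, and $\langle DP_s\varphi(x),h\rangle=\cot s\int\varphi(x\cos s+z\sin s)\hat h(z)\mu(dz)$. Hence
\begin{equation}\label{Mehler}
|DP_s\varphi|\le Cs^{-1}(P_s|\varphi|^p)^{1/p}.
\end{equation}
Third, if $\psi$ is continuous, concave and positive somewhere, then $t\mapsto\mu\{\psi\ge t\}$ is log-concave and positive near $0$. So it is Lipschitz near $0$, and
\begin{equation}\label{level}
\mu\{|\psi|\le\eps\}=O(\eps)\quad\text{as }\eps\to0 .
\end{equation}

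\subsection{Domains and surface measures}

We always assume one of the following hypotheses. The second one is \cite[Hyp.~3.1]{CL}.

\begin{Hypothesis}\label{HC}
$\O$ is a nonempty open convex set, $\O\neq X$.
\end{Hypothesis}

\begin{Hypothesis}\label{HR}
$\O=\{G<0\}$, $\mu(\O)>0$ and $G^{-1}(0)\ne\emptyset$. For every $q>1$ the Borel function $G$ belongs to $W^{2,q}(X,\mu)$ and is $C_{2,q}$-quasicontinuous. There is $\delta>0$ such that $1/|DG|\in L^q(\{|G|<\delta\},\mu)$ for every $q>1$.
\end{Hypothesis}

Under Hypothesis \ref{HC} we fix $x_0\in\O\cap H$ and set $g(x):=1-m(x-x_0)$, where $m$ is the Minkowski functional of $\O-x_0$; thus $g$ is concave and Lipschitz. Under Hypothesis \ref{HR} we set $g:=-G$. In both cases $\O=\{g>0\}$, and we put
$$\Sigma:=\{g=0\},\qquad \Gamma:=|g|+|Dg| .$$
Under Hypothesis \ref{HR} the images of $\mu$ and of $|Dg|\mu$ through $g$ have bounded densities near $0$ \cite[Prop.~3.3]{CL}. By this and \eqref{level}, in both cases
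\begin{equation}\label{layer}
\int_{\{|g|<\eps\}}(1+|Dg|)\,d\mu=O(\eps).
\end{equation}
The Hausdorff--Gauss measure $\rho$ is finite on $\Sigma$, and there is a Borel field $\nu:\Sigma\to H$ with $|\nu|=1$ such that
\begin{equation}\label{parts}
\int_\O(\partial_{e_k}\varphi-\hat e_k\varphi)\,d\mu=\int_\Sigma\varphi\,\langle\nu,e_k\rangle\,d\rho
\end{equation}
for all $k$ and all Lipschitz $\varphi$. See \cite[Prop.~4.1, Rem.~4.9]{CL} for Hypothesis \ref{HR}, and \cite{CLMN,AMM1} for Hypothesis \ref{HC}.

As in \cite[\S2.2]{CL}, $W^{1,p}(\O,\mu)$ is the domain of the closure of $D$ in $L^p(\O,\mu)$, starting from Lipschitz functions. It contains the restrictions of the elements of $W^{1,p}(X,\mu)$, and smooth cylindrical functions are dense in it. It is reflexive. So if a bounded sequence $(u_n)$ in $W^{1,p}(\O,\mu)$ converges in measure to $u$, then $u\in W^{1,p}(\O,\mu)$ and $\|Du\|_p\le\liminf\|Du_n\|_p$.

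\subsection{Differentiation along rays}\label{sect:rays}

The measure $\P:=\mu\otimes\mu$ is invariant under the rotations
$$R_\theta(x,z)=(x_\theta,z_\theta):=(x\cos\theta+z\sin\theta,\,-x\sin\theta+z\cos\theta).$$
For a Borel field $V$ with values in $H$ we write $\langle V(x),z\rangle:=\sum_k\langle V(x),e_k\rangle\hat e_k(z)$. For fixed $x$ this is a centered Gaussian variable with variance $|V(x)|^2$. For $u\in W^{1,q}(X,\mu)$, $q>1$, we set $\dot u(x,z):=\langle Du(x),z\rangle$, so that
\begin{equation}\label{dot}
\int_X|\dot u(x,z)|^q\mu(dz)=c_q^q\,|Du(x)|^q,
\end{equation}
where $c_q$ is the $L^q$ norm of a standard Gaussian variable.

For $\P$-a.e.\ $(x,z)$ the function $\theta\mapsto u(x_\theta)$ agrees a.e.\ with an absolutely continuous function whose derivative is $\dot u(R_\theta(x,z))$. This is clear for smooth cylindrical $u$, and follows in general by approximation, using \eqref{dot} and the invariance of $\P$. For smooth cylindrical $u$ the second derivative is $\ddot u(R_\theta(x,z))$, where
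$$\ddot u(x,z)=\sum_{j,k}\partial_{e_j}\partial_{e_k}u(x)\,\big(\hat e_j(z)\hat e_k(z)-\delta_{jk}\big)+Lu(x).$$
The equivalence of moments in the second Wiener chaos and the Meyer inequalities give $\|\ddot u\|_{L^q(\P)}\le C\|u\|_{W^{2,q}}$. So this formula too extends, to all $u\in W^{2,q}(X,\mu)$. By invariance, for each \emph{fixed} $\theta$ the continuous representatives take the values $u(x_\theta)$, respectively $\dot u(R_\theta(x,z))$, almost surely.

\section{Exit points}\label{sect:exit}

In this section either Hypothesis \ref{HC} or Hypothesis \ref{HR} holds.

\begin{Lemma}\label{arcs}
For $\P$-a.e.\ $(x,z)$ the function $\theta\mapsto g(x_\theta)$ is continuous, and $\{\theta\in\R/2\pi\mathbb Z:\,x_\theta\in\O\}$ is either the whole circle or a finite union of open arcs whose endpoints are all distinct. The number of arcs is $\P$-integrable. Under Hypothesis \ref{HR} the function is almost surely $C^1$, with simple zeros.
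\end{Lemma}

\begin{proof}
Assume Hypothesis \ref{HR}. By quasicontinuity there are an open set $A$ and a function $\varphi\ge1$ a.e.\ on $A$, with $\|\varphi\|_{W^{1,2}}$ as small as we wish, such that $g$ restricted to $X\setminus A$ is continuous. If the curve $x_\theta$ meets $A$, it does so for an open set of times, and then (almost surely) the continuous representative of $\varphi(x_\theta)$ has maximum at least $1$. By \S\ref{sect:rays} this event has probability at most $C\|\varphi\|_{W^{1,2}}^2$. Hence $g(x_\theta)$ is almost surely continuous, and by \S\ref{sect:rays} it is $C^1$. A $C^1$ process whose marginals have uniformly bounded densities near $0$ has almost surely only simple zeros (Bulinskaya's lemma, \cite[Prop.~1.20]{AW}). In particular the endpoints are distinct.

Under either hypothesis, the number of arcs on which $\max g(x_\theta)\ge\eps$ is at most $\eps^{-1}\int_0^{2\pi}\one_{\{0<g(x_\theta)<\eps\}}|\dot g(R_\theta(x,z))|\,d\theta$. The expectation of this quantity stays bounded as $\eps\to0$, by \eqref{dot} and \eqref{layer}. So the number of arcs is integrable.

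Assume finally Hypothesis \ref{HC}. If two endpoints coincide, then $\psi_I(x,z):=\min_{\theta\in I}g(x_\theta)$ vanishes for arbitrarily short closed intervals $I$ with rational ends. The function $\psi_I$ is continuous and concave. If $I$ is short and $\theta_0\in I$, it is positive at $R_{-\theta_0}(x_0,0)$. By \eqref{level}, applied to $\P$, its zero set is negligible.
\end{proof}

For $x\in\O$ we define
$$\sigma(x,z):=\inf\{\theta>0:\,x_\theta\notin\O\},\qquad \cR:=\{(x,z):\,x\in\O,\ \sigma<\infty\},\qquad y(x,z):=x_{\sigma(x,z)} .$$
Almost everywhere on $\cR$ we have $0<\sigma<2\pi$ and $y\in\Sigma$. The sections of $\cR$ are the sets $\cR_x$ of the introduction. We omit the arguments of $\sigma$ and $y$, and we write $\sigma',y'$ for their values at $(x,z')$. Let $\omega$ be the image of $\P|_\cR$ through $y$.

\begin{Proposition}\label{Santalo}
Let $\mathsf m(dy,dw):=\langle\nu(y),w\rangle^+\rho(dy)\mu(dw)$ on $\Sigma\times X$. For $\mathsf m$-a.e.\ $(y,w)$ there is $l(y,w)\in(0,2\pi)$ such that for $0<\theta<l(y,w)$ the ray $R_{-\theta}(y,w)$ belongs to $\cR$ and exits at $y$ at time $\theta$. Moreover, for every Borel $\Phi\ge0$,
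\begin{equation}\label{San}
\int_\cR\Phi\,d\P=\int_{\Sigma\times X}\int_0^{l(y,w)}\Phi(R_{-\theta}(y,w))\,d\theta\;\mathsf m(dy,dw).
\end{equation}
In particular $\omega$ and $\rho$ have the same null sets in $\Sigma$, and $\omega\le\sqrt{2\pi}\,\rho$.
\end{Proposition}

\begin{proof}
For a Borel set $B\subset X\times X$ let $2\pi\,\mathsf m_+(B)$ be the expected number of right endpoints $\theta$ of the arcs of Lemma \ref{arcs} such that $R_\theta(x,z)\in B$. Define $\mathsf m_-$ in the same way with left endpoints. These measures are finite. The measure $\mathsf m_+$ is concentrated on the Borel set of pairs $(x,z)$ with $x_{-\theta}\in\O$ and $x_\theta\notin\O$ for all small rational $\theta>0$, and $\mathsf m_-$ on the set where the roles are exchanged. So they are mutually singular.

Let $\Phi$ be a $C^\infty_c$ function of $\hat e_k(x),\hat e_k(z)$, $k\le n$. Integrating $\frac d{d\theta}\Phi\circ R_\theta$ over the arcs and using the invariance of $\P$ we get
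$$\int\Phi\,d(\mathsf m_+-\mathsf m_-)=\int_{\O\times X}\sum_{k\le n}\big(\hat e_k(z)\,\partial^x_{e_k}\Phi-\hat e_k(x)\,\partial^z_{e_k}\Phi\big)\,d\P .$$
We integrate by parts, using \eqref{parts} in $x$ and the usual Gaussian formula in $z$. The interior terms cancel. What remains is $\int_\Sigma\int_X\Phi(y,w)\langle\nu(y),w\rangle\mu(dw)\rho(dy)$, since the terms with $k>n$ in the series $\langle\nu(y),w\rangle$ contribute zero. Such functions $\Phi$ determine finite signed measures. By uniqueness of the Jordan decomposition, $\mathsf m_+=\mathsf m$.

Let $l(y,w)$ be the length of the arc that ends at $(y,w)$. To get \eqref{San}, write $\int_\cR\Phi\,d\P=\frac1{2\pi}\int\int_0^{2\pi}(\one_\cR\Phi)\circ R_\theta\,d\theta\,d\P$ and split the inner integral into arcs. Finally, by \eqref{San} the density of $\omega$ with respect to $\rho$ is $\int l(y,w)\langle\nu(y),w\rangle^+\mu(dw)\in(0,\sqrt{2\pi}]$.
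\end{proof}

It follows that \eqref{semi} and \eqref{norm} depend only on the class of $f$ modulo $\rho$-null sets.

\begin{Proposition}\label{trace}
The restriction of Lipschitz functions to $\Sigma$ extends to a bounded operator $\Tr:W^{1,p}(\O,\mu)\to L^p(\Sigma,\omega)$. With $p'=p/(p-1)$ we have
\begin{equation}\label{Hardy}
\int_\cR\frac{|\Tr u(y)-u(x)|^p}{\sigma^p}\,d\P\le(p'c_p)^p\int_\O|Du|^pd\mu ,
\end{equation}
and consequently $[\Tr u]_p\le2p'c_p\|Du\|_{L^p(\O,\mu;H)}$.
\end{Proposition}

\begin{proof}
Let $u$ be Lipschitz. On each arc $(\theta_1,\theta_2)$ Hardy's inequality gives
$$\int_{\theta_1}^{\theta_2}\frac{|u(x_{\theta_2})-u(x_\theta)|^p}{(\theta_2-\theta)^p}\,d\theta\le(p')^p\int_{\theta_1}^{\theta_2}|\dot u(R_\theta(x,z))|^pd\theta .$$
Summing over the arcs, integrating with respect to $\P$ and using \eqref{dot}, we get \eqref{Hardy} for $u$. Since $\sigma<2\pi$, we deduce $\|u\|_{L^p(\omega)}\le C\|u\|_{W^{1,p}(\O,\mu)}$. So $\Tr$ is well defined, and \eqref{Hardy} passes to the limit by Fatou's lemma. The last estimate follows by adding and subtracting $u(x)$ in \eqref{semi}.
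\end{proof}

Under Hypothesis \ref{HR} this is the trace of \cite{CL}, because both are limits in $\rho$-measure of the same approximating sequences. The next lemma will be used to recognize the trace of a lifting.

\begin{Lemma}\label{ident}
Let $v\in W^{1,p}(\O,\mu)$, and let $f:\Sigma\to\R$ and $\kappa:\O\to(0,\infty]$ be Borel functions such that
$$\int_\cR\frac{|f(y)-v(x)|^p}{(\sigma+\kappa(x))^p}\,d\P<\infty,\qquad \int_0^\sigma\frac{d\theta}{(\sigma-\theta+\kappa(x_\theta))^p}=\infty\quad\text{a.e.\ in }\cR .$$
Then $\Tr v=f$.
\end{Lemma}

\begin{proof}
By \eqref{Hardy} the function $\Theta:=\one_\cR|f(y)-\Tr v(y)|^p(\sigma+\kappa(x))^{-p}$ is $\P$-integrable. Hence $\int_0^{2\pi}\Theta\circ R_\theta\,d\theta<\infty$ almost surely. For $0<\theta<\sigma$ the ray $R_\theta(x,z)$ exits at $y$ at time $\sigma-\theta$. So the second assumption forces $f(y)=\Tr v(y)$ a.e.\ in $\cR$.
\end{proof}

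\section{Traces on boundaries of convex sets}

In this section Hypothesis \ref{HC} holds. Let $\cL$ be the set of continuous affine functions $\ell$ with $\ell(x_0)=1$ and $\ell\ge0$ on $\O$. It contains the constant $1$, and by the Hahn--Banach theorem
$$g(x)=\min_{\ell\in\cL}\ell(x)\le1,\qquad x\in X .$$
Write $\ell=\ell_0+\ell(0)$ with $\ell_0\in X^*$, and set $\|\ell_0\|_2:=\|\ell_0\|_{L^2(\mu)}=\sup_{|h|\le1}\ell_0(h)$. Fix $r_0>0$ with $B(x_0,r_0)\subset\O$. Then
$$\|\ell_0\|_{X^*}\le1/r_0,\qquad|\ell(0)|\le b:=1+\|x_0\|/r_0 ,\qquad \ell\in\cL.$$
For a.e.\ $x$ all the derivatives $\partial_{e_k}g(x)$ exist, and then $|Dg(x)|=\|\ell_0\|_2$ for any $\ell\in\cL$ with $\ell(x)=g(x)$.

\begin{Definition}
$B_p$ is the space of the ($\rho$-classes of) Borel functions $f:\Sigma\to\R$ for which the norm \eqref{norm} is finite.
\end{Definition}

Since $\sigma+\Gamma$ is bounded on $\cR$, the space $B_p$ embeds continuously in $L^p(\Sigma,\omega)$. To control the second term of the norm we need an inequality of Hardy type.

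\begin{Lemma}\label{weight}
For $u\in W^{1,p}(\O,\mu)$,
$$\int_{\{0<g\le1/2\}}\frac{|u|^p}{|Dg|^p}\,d\mu+\int_\O\frac{|u|^p}{\Gamma^p}\,d\mu\le C\|u\|^p_{W^{1,p}(\O,\mu)} .$$
\end{Lemma}

\begin{proof}
It is enough to estimate the first term. Let $V:=\one_{\{0<g\le1/2\}}/|Dg|$ and
$$q_\eps(x):=\sup\{-\ell_0(x):\ \ell\in\cL,\ \|\ell_0\|_2\le\eps\}.$$
The function $q_\eps$ is continuous and $\eps$-Lipschitz along $H$. Moreover $0\le q_\eps(x)\le\|x-h\|/r_0+\eps|h|$ for every $h\in H$. As $H$ is dense in $X$, $q_\eps\to0$ pointwise and in $L^1(X,\mu)$. If $V(x)\ge1/\eps$ and $\ell(x)=g(x)$, then
$$q_\eps(x)\ge-\ell_0(x)=1-g(x)-\ell_0(x_0)\ge\tfrac12-\eps|x_0| .$$
By \eqref{conc}, $\mu\{V\ge1/\eps\}\le e^{-1/(32\eps^2)}$ for small $\eps$. So $e^{cV^2}$ is integrable for some $c>0$.

For the standard Gaussian measure $\lambda$ on $\R^n$ and Lipschitz $u$ it is known that
\begin{equation}\label{Orlicz}
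\int|u|^p\log^{p/2}(e+|u|/N)\,d\lambda\le C_pN^p,\qquad N^p:=\int(|u|^p+|Du|^p)\,d\lambda ,
\end{equation}
with $C_p$ independent of $n$, see \cite{CP}. A probability measure $e^{-U}\lambda$ with $U$ convex is the image of $\lambda$ through a $1$-Lipschitz map \cite{Caf}, so it satisfies \eqref{Orlicz} too. Choose $\ell_i\in\cL$ with $g=\inf_i\ell_i$. The cylindrical log-concave functions $\exp(-j\sum_{i\le j}(\ell_i^-)^2)$ decrease a.e.\ to $\one_\O$ as $j\to\infty$. Hence \eqref{Orlicz} holds for $\lambda=\mu|_\O/\mu(\O)$ and smooth cylindrical $u$.

Normalize $N=1$. Distinguishing whether or not $|u|^p\ge e^{cV^2/2}$, we find
$$|u|^pV^p\le C|u|^p\log^{p/2}(e+|u|)+V^pe^{cV^2/2}.$$
This proves the statement for smooth cylindrical $u$, and by density for all $u$.
\end{proof}

For $v:\O\to\R$ and $h\in H$ we set $\lip_hv(x):=\limsup_{t\to0}|v(x+th)-v(x)|/|t|$.

\begin{Lemma}\label{approx}
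Let $v:\O\to\R$ be bounded and Borel. Assume that $\lip_hv(x)\le\gamma(x)|h|$ for all $x\in\O$ and $h\in H$, where the Borel function $\gamma\in L^p(\O,\mu)$ is bounded on each set $\{g\ge\eps\}$, $\eps>0$. Then $v\in W^{1,p}(\O,\mu)$ and $\|Dv\|_p\le2\|\gamma\|_p$.
\end{Lemma}

\begin{proof}
Let $\Pi_nx:=\sum_{k\le n}\hat e_k(x)e_k$ and $r_n(x):=(I-\Pi_n)(x-x_0)$. Then $r_n\to0$ a.e.\ \cite[\S3.5]{Boga}. The functions $\zeta_n:=\chi(4\|r_n\|/r_0)$ are Lipschitz along $H$, uniformly in $n$, so they converge to $1$ in $W^{1,p}(X,\mu)$. For $0<\eps<1$ let
$$Sx:=x-\eps\Pi_n(x-x_0)=(1-\eps)x+\eps(x_0+r_n(x)).$$
This map is a contraction along $H$, and a computation in $\R^n$ gives $\mu\circ S^{-1}\le(1-\eps)^{-n}e^{\eps|x_0|^2/2}\mu$. If $x\in\O$ and $\zeta_n(x)>0$, then $g(x_0+r_n(x))\ge1/2$, so $g(Sx)\ge\eps/2$ by concavity.

The function $\tilde v:=(1-\chi(8g/\eps))v$, extended by $0$, is bounded and Lipschitz along $H$ on all of $X$. It equals $v$ on $\{g\ge\eps/4\}$. Hence $v_n:=\zeta_n\cdot(\tilde v\circ S)$ belongs to $W^{1,p}(X,\mu)$, and a.e.\ in $\O$
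$$|Dv_n|\le\one_{\{\zeta_n>0\}}\,\gamma\circ S+\|v\|_\infty|D\zeta_n| .$$
As $v$ is continuous along the lines with direction in $H$, we can choose $\eps=\eps_n$ so small that $\mu\circ S^{-1}\le2\mu$ and $\|v_n-\zeta_nv\|_{L^p(\O,\mu)}\le1/n$. Then $v_n\to v$ in $L^p(\O,\mu)$ and $\limsup\|Dv_n\|_{L^p(\O,\mu;H)}\le2\|\gamma\|_p$.
\end{proof}

We now study the exit time. Let $x\in\O$, $0<\theta<\pi/2$ and $\lambda=\cot\theta$. For $\ell\in\cL$,
$$\Psi_\ell(\lambda,x,z):=\frac{\ell(x_\theta)}{\sin\theta}=\lambda\ell(x)+\ell_0(z)+\ell(0)\big(\sqrt{1+\lambda^2}-\lambda\big).$$
We set $\Psi:=\min_\ell\Psi_\ell=g(x_\theta)/\sin\theta$ and
$$\lambda_0(x):=2\sqrt{b/g(x)}\ge2,\qquad\beta(x):=\sup_{\ell\in\cL}\frac{\|\ell_0\|_2}{\ell(x)} .$$
The function $\sqrt{1+\lambda^2}-\lambda$ is at most $1/(2\lambda)$, and the modulus of its derivative is at most $1/(2\lambda^2)$. Therefore
\begin{equation}\label{mono}
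\partial_\lambda\Psi_\ell\ge\tfrac12\ell(x),\qquad\tfrac12\lambda\ell(x)\le\Psi_\ell-\ell_0(z)\le\tfrac32\lambda\ell(x)\qquad\text{for }\lambda\ge\lambda_0(x)/2 .
\end{equation}
In particular $\Psi$ increases strictly to $+\infty$ on $[\lambda_0(x)/2,\infty)$. So for $a\ge\lambda_0(x)/2$,
\begin{equation}\label{Lam}
\Lambda_a(x,z):=\min\{\lambda\ge a:\ \Psi(\lambda,x,z)\ge0\}=\cot\big(\min\{\sigma,\arccot a\}\big).
\end{equation}
We write $\Lambda:=\Lambda_{\lambda_0(x)}$ and $Z_x:=\{z:\,\Lambda(x,z)>\lambda_0(x)\}$. On $Z_x$ we have $\Lambda=\cot\sigma$, and always $1/\sigma\le2\Lambda$. For a Borel function $f$ on $\Sigma$ we define, when the integral exists,
\begin{equation}\label{EC}
I_f(x):=\int_{Z_x}f(y)\,\big(\Lambda-2\lambda_0(x)\big)^+\mu(dz),\qquad M:=\max\{I_1,\lambda_0\},\qquad\E f:=\frac{I_f}{M}.
\end{equation}

\begin{Lemma}\label{Lambda}
For $x\in\O$, $z\in X$, $h\in H$ and $1\le q<\infty$:
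\begin{itemize}
\item[(i)] $\Lambda(x,z)\le C(1+\|z\|)/g(x)$ and $|\Lambda(x,z+h)-\Lambda(x,z)|\le2\beta(x)|h|$;
\item[(ii)] $\beta(x)\le12M(x)$ and $\|\Lambda(x,\cdot)\|_{L^q(\mu)}\le C_qM(x)\le C/g(x)$;
\item[(iii)] $|g(x+h)-g(x)|\le\beta(x)g(x)|h|$ if $\beta(x)|h|\le1$.
\end{itemize}
\end{Lemma}

\begin{proof}
The first bound in (i) follows from $\Psi\ge\frac12\lambda g(x)-\|z\|/r_0$. For the second, \eqref{mono} gives, for $\lambda\ge\lambda_0(x)$ and every $\ell$,
$$\Psi_\ell(\lambda+2\beta|h|,x,z+h)\ge\Psi_\ell(\lambda,x,z)+\beta|h|\ell(x)-\|\ell_0\|_2|h|\ge\Psi_\ell(\lambda,x,z).$$

Let $\bar\Lambda:=\int\Lambda(x,z)\mu(dz)$. Then $M\le\bar\Lambda\le I_1+2\lambda_0\le3M$. From $\Psi_\ell(\Lambda,x,z)\ge0$ and \eqref{mono} we get $\ell_0(z)^-\le\frac32\Lambda\ell(x)$. Integrating in $z$, $\|\ell_0\|_2/\sqrt{2\pi}\le\frac32\bar\Lambda\ell(x)$, whence $\beta\le4\bar\Lambda\le12M$. The moment bounds now follow from (i) and \eqref{conc}.

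Finally, (iii) follows from $|\ell(x+h)-\ell(x)|\le\beta(x)\ell(x)|h|$, $\ell\in\cL$.
\end{proof}

The next lemma is the key step. No regularity of $f$ or of $\Sigma$ enters into it.

\begin{Lemma}\label{shift}
Let $f$ be bounded and Borel, $x\in\O$ and $|h|=1$. Then
$$\lip_hI_f(x)\le CM(x)\int_{Z_x}|f(y)|\,\Lambda\,\Xi\,\mu(dz),\qquad\text{where }\ \Xi:=1+\frac{\Lambda|\hat h(z)|}{M(x)} .$$
\end{Lemma}

\begin{proof}
Let $a:=\lambda_0(x)$, $\beta:=\beta(x)$, $\Lambda:=\Lambda(x,z)$, and let $\tilde x:=x+th$ with $\beta|t|\le1/4$. By Lemma \ref{Lambda}(iii), $a/2<\lambda_0(\tilde x)<2a$ and $\lip_h\lambda_0(x)\le\beta a/2$. Consider the shift
$$S_tz:=z-t\Lambda(x,z)h .$$
By Lemma \ref{Lambda}(i) it is an increasing bi-Lipschitz bijection of each line parallel to $h$. The one dimensional change of variables gives $\int\Phi\,d\mu=\int(\Phi\circ S_t)J_t\,d\mu$, with
$$J_t=(1-t\,\partial^z_h\Lambda)\exp\big(t\Lambda\hat h(z)-t^2\Lambda^2/2\big),\qquad|\partial_h^z\Lambda|\le2\beta .$$

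We have $\Psi(\lambda,\tilde x,z-t\lambda h)=\Psi(\lambda,x,z)$ for every $\lambda$. Take $\lambda=\Lambda$. The common value is $0$ if $\Lambda>a$, and it is nonnegative if $\Lambda=a$. Since $\Psi(\cdot,\tilde x,S_tz)$ is strictly increasing on $[a,\infty)$, we get $\Lambda_a(\tilde x,S_tz)=\Lambda$. So for $z\in Z_x$ the rays $(x,z)$ and $(\tilde x,S_tz)$ have the same exit time. They also have the same exit point, because $th\cos\sigma-t\Lambda h\sin\sigma=0$. By \eqref{Lam} and $a<2\lambda_0(\tilde x)$, the weight $(\Lambda(\tilde x,\cdot)-2\lambda_0(\tilde x))^+$ does not change if $\Lambda(\tilde x,\cdot)$ is replaced by $\Lambda_a(\tilde x,\cdot)$. Therefore
$$I_f(x+th)=\int_{Z_x}f(y(x,z))\,\big(\Lambda-2\lambda_0(x+th)\big)^+J_t\,\mu(dz).$$
Here $f$ no longer depends on $t$. By Lemma \ref{Lambda}(i) and Fernique's theorem, the difference quotients of the integrand have an integrable majorant for small $|t|$. Hence
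$$\lip_hI_f(x)\le\int_{Z_x}|f(y)|\,\big(\beta a+\Lambda(2\beta+\Lambda|\hat h(z)|)\big)\,\mu(dz).$$
The statement follows from $a\le\Lambda$ and $\beta\le12M$.
\end{proof}

\begin{Theorem}\label{ThC}
Let $\O\ne X$ be a nonempty open convex set and let $1<p<\infty$. Then $\Tr$ maps $W^{1,p}(\O,\mu)$ continuously onto $B_p$. The linear operator $\E$ of \eqref{EC}, which does not depend on $p$, is bounded from $B_p$ to $W^{1,p}(\O,\mu)$ and satisfies $\Tr\E f=f$. In particular,
$$C^{-1}\|f\|_{B_p}\le\inf\{\|u\|_{W^{1,p}(\O,\mu)}:\ \Tr u=f\}\le C\|f\|_{B_p}.$$
\end{Theorem}

\begin{proof}
\emph{Step 1: the trace belongs to $B_p$.} If $f=\Tr u$, then
$$\frac{|f(y)|}{\sigma+\Gamma(x)}\le\frac{|f(y)-u(x)|}{\sigma}+\frac{|u(x)|}{\Gamma(x)} .$$
So $\|f\|_{B_p}\le C\|u\|_{W^{1,p}(\O,\mu)}$ by Proposition \ref{trace} and Lemma \ref{weight}.

\smallskip
\emph{Step 2: the norm of the lifting.} Let $f\in B_p$ be bounded and Borel, and let $v:=\E f$. Set
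$$\gamma_0(x)^p:=\int_{Z_x}|f(y)|^p\mu(dz),\qquad\gamma_1(x)^p:=\int_{Z_x}\int_{Z_x}\frac{|f(y)-f(y')|^p}{(\sigma+\sigma')^p}\,\mu(dz)\mu(dz').$$
By Lemma \ref{Lambda}(ii) all the moments of $\Lambda/M$ and of $\Xi$ are bounded, uniformly in $x$ and in the unit vector $h$. By H\"older's inequality $|v|\le C\gamma_0$, so $\|v\|_p\le C\|f\|_{B_p}$. We split $\O$ into $\O_1:=\{I_1>\lambda_0\}$ and $\O_0:=\{I_1\le\lambda_0\}$.

Let $x\in\O_1$ and $c:=v(x)$. Since $I_1$ and $\lambda_0$ are continuous along $x+th$, near $t=0$ we have $v-c=I_{f-c}/I_1$, and $I_{f-c}(x)=0$. Moreover $c$ is a weighted average of $f$, so that
\begin{equation}\label{aver}
|f(y)-c|\le\frac1M\int_{Z_x}|f(y)-f(y')|\,\Lambda'\,\mu(dz'),\qquad\Lambda':=\Lambda(x,z').
\end{equation}
On $Z_x\times Z_x$ we have $\Lambda\Lambda'=(\Lambda+\Lambda')/(\tan\sigma+\tan\sigma')\le(\Lambda+\Lambda')/(\sigma+\sigma')$. Lemma \ref{shift} for $f-c$, followed by H\"older's inequality, yields
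$$\lip_hv(x)\le C\int_{Z_x}\int_{Z_x}\frac{|f(y)-f(y')|}{\sigma+\sigma'}\,\frac{\Lambda+\Lambda'}{M}\,\Xi\,\mu(dz)\mu(dz')\le C\gamma_1(x).$$

Let now $x\in\O_0$, so that $M(x)=\lambda_0(x)$. By Lemmas \ref{Lambda} and \ref{shift}, at $x$ we have $|I_f|\le CM\gamma_0$, $\lip_hI_f\le CM^2\gamma_0$ and $\lip_hM\le CM^2$. Hence $\lip_hv(x)\le C\lambda_0(x)\gamma_0(x)$. Furthermore $g=4b/\lambda_0^2$, and $|Dg|\le\beta g\le12\lambda_0g$ a.e.\ in $\O_0$, while $\sigma\le1/\lambda_0$ on $Z_x$. So
\begin{equation}\label{cut}
\lambda_0(x)\le\frac C{\Gamma(x)},\qquad \lambda_0(x)\le\frac{C}{\sigma+\Gamma(x)}\qquad\text{for a.e.\ }x\in\O_0\text{ and all }z\in Z_x .
\end{equation}
Thus $\gamma:=C(\gamma_1+\one_{\O_0}\lambda_0\gamma_0)$ bounds $\lip_hv$ everywhere and satisfies $\|\gamma\|_p\le C\|f\|_{B_p}$. Also $\gamma\le C\|f\|_\infty/g$, by $1/\sigma\le2\Lambda$ and Lemma \ref{Lambda}(ii). By Lemma \ref{approx}, $v\in W^{1,p}(\O,\mu)$ and
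\begin{equation}\label{liftC}
\|\E f\|_{W^{1,p}(\O,\mu)}\le C\|f\|_{B_p}.
\end{equation}

\smallskip
\emph{Step 3: the trace of the lifting.} We check the assumptions of Lemma \ref{ident} with $\kappa=1/M$. Let $x\in\O_1$ and $z\in\cR_x$. For $z'\in Z_x$ we have $\Lambda'\sigma'\le1$, hence $\Lambda'(\sigma+\sigma')\le(1+\Lambda'/M)(M\sigma+1)$. So \eqref{aver} gives
$$\frac{|f(y)-v(x)|}{\sigma+1/M}\le\int_{Z_x}\frac{|f(y)-f(y')|}{\sigma+\sigma'}\Big(1+\frac{\Lambda'}M\Big)\mu(dz').$$
By H\"older's inequality the contribution of $\O_1$ to the first integral of Lemma \ref{ident} is at most $C[f]_p^p$. For $x\in\O_0$ the same quotient is at most $2\|f\|_\infty\lambda_0(x)$. This belongs to $L^p(\O_0,\mu)$, by \eqref{cut} and Lemma \ref{weight} with $u=1$.

For the second assumption fix $(x,z)\in\cR$ and choose $\ell\in\cL$ with $\ell(y)=0$. Then $\ell_0\neq0$, and for $0<\theta<\sigma$
$$\frac1{M(x_\theta)}\le\frac{12}{\beta(x_\theta)}\le\frac{12\,\ell(x_\theta)}{\|\ell_0\|_2}\le C(x,z)\,(\sigma-\theta).$$
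So the second integral diverges, and $\Tr v=f$.

\smallskip
\emph{Step 4: unbounded data.} If $f\in B_p$, its truncations $f_n:=\max\{-n,\min\{f,n\}\}$ converge to $f$ in $B_p$, by dominated convergence. By \eqref{liftC} the sequence $\E f_n$ converges in $W^{1,p}(\O,\mu)$. Its limit is $\E f$, since the bound $|\E f|\le C\gamma_0$ does not require boundedness of $f$. Both \eqref{liftC} and $\Tr\E f=f$ pass to the limit.
\end{proof}

\section{Traces on regular level surfaces}

In this section Hypothesis \ref{HR} holds. Then $1/\Gamma\in L^q(X,\mu)$ for every $q$, and so $\log\Gamma$ and
$$\sd:=g/\Gamma$$
belong to $W^{1,q}(X,\mu)$ for every $q$. We take a Borel version of $|Dg|$ such that $0<\Gamma<\infty$ everywhere. The function $\sd$ plays the role of a signed distance from $\Sigma$. We have $|D\sd|\le1+|\sd|\,|D\log\Gamma|$. Moreover
\begin{equation}\label{thin}
\mu\{|\sd|\le2s\}\le\mu\{|g|\le\sqrt s\}+\mu\{\Gamma\ge1/(2\sqrt s)\}=O(\sqrt s).
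\end{equation}
We use the scales $S:=\{2^{-j}:\,j\ge4\}$ and the layers
$$A_s:=\{s<\sd<5s/4\},\qquad A:=\bigcup_{s\in S}A_s\subset\O .$$

Let $\cB_s$ be the set of the pairs $(x,z)$ such that
$$\int_0^{9s}\Big(\frac{|\ddot g(R_\theta(x,z))|}{\Gamma(x)}+|(\log\Gamma)^{\textstyle\cdot}(R_\theta(x,z))|\Big)d\theta>\frac1{100}.$$
By \S\ref{sect:rays} and H\"older's inequality, this integral has norm $O(s)$ in every $L^q(\P)$. Hence
\begin{equation}\label{bad}
\P(\cB_s)=O(s^N)\quad\text{for every }N .
\end{equation}
Outside $\cB_s$ the function $g$ is almost affine along the ray. Precisely, set $\gamma(\theta):=g(x_\theta)/\Gamma(x)$ and $\zeta:=\dot g(x,z)/\Gamma(x)$. Almost surely outside $\cB_s$,
\begin{equation}\label{flat}
\gamma(0)=\sd(x),\qquad|\gamma'-\zeta|\le0.01\ \text{ on }[0,9s],
\end{equation}
and for each fixed $\theta\in[0,9s]$, almost surely outside $\cB_s$,
\begin{equation}\label{flat2}
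\sd(x_\theta)=e^\eta\gamma(\theta)\quad\text{with }|\eta|\le0.01 .
\end{equation}
For fixed $x$ the variable $\zeta$ is centered Gaussian, with standard deviation $1-|\sd(x)|$.

\begin{Lemma}\label{good}
There are $c_0>0$ and Borel sets $Y_s\subset\{|\sd|\le2s\}$, $s\in S$, such that $\mu(Y_s)=O(s^N)$ for every $N$ and the following holds. For a.e.\ $x\in\{|\sd|\le2s\}\setminus Y_s$,
$$|D\sd(x)|\le2,\qquad P_t\one_{A_t}(x)>c_0\quad\text{for }t=s/2,\,s,\,2s,$$
and, if $x\in\O$, also $\mu\{z:\,\sigma(x,z)\le\sd(x)\}>c_0$.
\end{Lemma}

\begin{proof}
Choose $c_0>0$ such that every centered Gaussian variable with standard deviation in $[1/2,1]$ falls with probability at least $3c_0$ in each subinterval of $[-6,6]$ of length $0.05$. Let $Y_s$ consist of the points of $\{|\sd|\le2s\}$ at which $|D\log\Gamma|>1/(2s)$ or $\mu\{z:(x,z)\in\cB_{2s}\}>c_0$. The bound on $\mu(Y_s)$ follows from \eqref{bad} and Chebyshev's inequality.

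Let $|\sd(x)|\le2s$, $x\notin Y_s$ and $(x,z)\notin\cB_{2s}$. If $\sd(x)/t+\zeta\in(1.1,1.15)$, then $\gamma(t)\in(1.09t,1.16t)$ by \eqref{flat}, and $x_t\in A_t$ by \eqref{flat2}. If $x\in\O$ and $\zeta\in(-2,-1.95)$, then $\gamma(\sd(x))<0$, so $\sigma\le\sd(x)$. Each of these events has probability at least $2c_0$.
\end{proof}

Fix $r\in(p,\infty)$ and a Borel function $f$ on $\Sigma$ with
$$K:=[f]_p+\|f\|_{L^r(\Sigma,\rho)}<\infty .$$
We first carry $f$ to the layers, setting $F:=0$ outside $A$ and
$$F(x):=\frac{\int_{\{\sigma\le\sd(x)\}}f(y)\,\mu(dz)}{\max\{\mu\{z:\,\sigma\le\sd(x)\},\,c_0\}},\qquad x\in A .$$
Since $\omega\le\sqrt{2\pi}\rho$, we have $\|f(y)\|_{L^r(\cR,\P)}+\|F\|_{L^r(X,\mu)}\le CK$.

The assumption $r>p$ enters through the following remark. If functions $\varphi_s$ have $L^r$ norms at most $CK$, and sets $E_s$ have measure $O(s^N)$ for every $N$, then by H\"older's inequality
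\begin{equation}\label{negl}
\sum_{s\in S}s^{-p}\int_{E_s}|\varphi_s|^p\le CK^p .
\end{equation}
The same holds if the integrand is multiplied by $|D\sd|^p$, which has all moments.

\begin{Lemma}\label{two}
We have
\begin{equation}\label{oneray}
\int_{\cR\cap\{x\in A\}}\frac{|f(y)-F(x)|^p}{(\sigma+\sd(x))^p}\,d\P\le CK^p .
\end{equation}
Moreover, setting $\Delta_s(\theta):=\int\one_{A_s}(x)\one_{A_{s/2}}(x_\theta)|F(x)-F(x_\theta)|^pd\P$,
\begin{equation}\label{twolayers}
\sum_{s\in S}s^{-p}\sup_{s/2\le\theta\le3s/2}\Delta_s(\theta)\le CK^p .
\end{equation}
\end{Lemma}

\begin{proof}
For a.e.\ $x\in A_s\setminus Y_s$ the number $F(x)$ is the mean of $f(y')$ over $\{\sigma'\le\sd(x)\}$, a set of measure larger than $c_0$. By Jensen's inequality these points contribute at most $[f]_p^p/c_0$ to \eqref{oneray}, in total. The points of $A_s\cap Y_s$ are covered by \eqref{negl}.

In \eqref{twolayers} the contribution of the sets $\cB_s$ is covered by \eqref{negl}. Let $(x,z)\notin\cB_s$, $x\in A_s$ and $x_\theta\in A_{s/2}$. Then $s<\gamma(0)<5s/4$, and $0<\gamma(\theta)<3s/4$ by \eqref{flat2}. So $\gamma'<-1/6$ at some point of $[0,\theta]$, and by \eqref{flat} $\gamma'<-1/7$ on all of $[0,9s]$. It follows that $\theta<\sigma<9s$. Thus $(x,z)$ and $R_\theta(x,z)$ belong to $\cR$ and have the same exit point $y$, and $\sigma+\sd\le11s$ for both. We write
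$$|F(x)-F(x_\theta)|\le|F(x)-f(y)|+|f(y)-F(x_\theta)|$$
and use the invariance of $\P$ in the second term. The remaining part of $s^{-p}\Delta_s(\theta)$ is then at most $C$ times the part of the integral \eqref{oneray} where $x\in A_s\cup A_{s/2}$. It remains to sum over $s$.
\end{proof}

The lifting is obtained by smoothing $F$ layer by layer. For $s\in S$ set
$$u_s:=\frac{P_s(F\one_{A_s})}{\max\{P_s\one_{A_s},c_0\}},\qquad\psi_s:=\chi(|\sd|/s),$$
and let $u_{1/8}:=0$. We define
\begin{equation}\label{ER}
\E f:=\sum_{s\in S}\psi_s\,(u_s-u_{2s}).
\end{equation}
The sum is finite where $\sd\ne0$, that is, almost everywhere. The operator $\E$ is linear and does not depend on $p$ or $r$.

\begin{Theorem}\label{ThR}
Assume Hypothesis \ref{HR}, and let $1<p<r\le\infty$ and $f\in L^r(\Sigma,\rho)$. The following are equivalent:
\begin{itemize}
\item[(a)] $[f]_p<\infty$;
\item[(b)] $f=\Tr u$ for some $u\in W^{1,p}(\O,\mu)$;
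\item[(c)] $f=\Tr(u|_\O)$ for some $u\in W^{1,p}(X,\mu)$.
\end{itemize}
If they hold, one can take $u=\E f$ in {\rm(c)}, and \eqref{liftR} is satisfied.
\end{Theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Proposition \ref{trace}. Assume (a). Since $\rho(\Sigma)<\infty$, we may suppose $r<\infty$.

\smallskip
\emph{Step 1: estimates at one scale.} The function $P_s\one_{A_s}$ is Lipschitz along $H$, so $u_s\in W^{1,r}(X,\mu)$. By \eqref{Mehler}, $|u_s|+s|Du_s|\le C(P_s|F|^p)^{1/p}$. Hence
\begin{equation}\label{rough}
\|u_s\|_r+s\|Du_s\|_r\le CK .
\end{equation}
Write $x'=x\cos s+z\sin s$ and $x''=x\cos\frac s2+z'\sin\frac s2$, and set
$$\delta_s(x)^p:=\int_X\int_X\one_{A_s}(x')\one_{A_{s/2}}(x'')|F(x')-F(x'')|^p\mu(dz)\mu(dz').$$
When $x,z,z'$ are independent with law $\mu$, the pair $(x',x'')$ has the law of $(x,x_\theta)$, where $\cos\theta=\cos s\cos\frac s2$. This gives $s\le\theta\le3s/2$. So by \eqref{twolayers}
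\begin{equation}\label{delta}
\sum_{s\in S}s^{-p}\int_X\delta_s^p\,d\mu\le CK^p .
\end{equation}

Let $|\sd(x)|\le2s$ and $x\notin Y_s$. By Lemma \ref{good}, for $t\in\{s/2,s,2s\}\cap S$ the number $u_t(x)$ is the mean of $F(x_t)$ over a set of $z$ of measure larger than $c_0$. By Jensen's inequality, a.e.\ on this set of points $x$,
\begin{equation}\label{fine}
|u_s-u_{s/2}|\le C\delta_s,\qquad|u_s-u_{2s}|\le C\delta_{2s}\quad(\text{if }2s\in S).
\end{equation}
With $c:=u_s(x)$ we have $Du_s(x)=DP_s((F-c)\one_{A_s})(x)/P_s\one_{A_s}(x)$. We apply \eqref{Mehler}, and then replace $c$ by $u_{s/2}(x)$, using \eqref{fine} and Jensen's inequality again. We obtain
\begin{equation}\label{fine2}
s|Du_s(x)|\le C\big(P_s(|F-c|^p\one_{A_s})(x)\big)^{1/p}\le C\delta_s(x).
\end{equation}

\smallskip
\emph{Step 2: summation.} For $t\in S$ the partial sum
$$U_t:=\sum_{s\ge t}\psi_s(u_s-u_{2s})=\sum_{s>t}(\psi_s-\psi_{s/2})u_s+\psi_tu_t$$
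belongs to $W^{1,p}(X,\mu)$. In the last expression the coefficient of $u_s$ is nonnegative and vanishes outside $\{|\sd|\le2s\}$, and the sum of the coefficients is at most $1$. The gradients $D\psi_s$ vanish a.e.\ outside the disjoint sets $\{s<|\sd|<2s\}$. Therefore
$$\|U_t\|^p_{W^{1,p}(X,\mu)}\le C\sum_{s\in S}\int_{\{|\sd|\le2s\}}\big(|u_s|^p+|Du_s|^p+s^{-p}|D\sd|^p|u_s-u_{2s}|^p\big)d\mu .$$
The terms $|u_s|^p$ add up to at most $CK^p$, by \eqref{thin}, \eqref{rough} and H\"older's inequality. The summand with $s=1/16$ is at most $CK^p$ by \eqref{rough}. In the other terms, the integrals over $Y_s$ are controlled by \eqref{rough} and \eqref{negl}. The integrals over the rest are controlled by $|D\sd|\le2$, \eqref{fine}, \eqref{fine2} and \eqref{delta}. So $\|U_t\|_{W^{1,p}}\le CK$. As $U_t\to\E f$ a.e., we get $\E f\in W^{1,p}(X,\mu)$ and \eqref{liftR}.

\smallskip
\emph{Step 3: the trace.} On $A_s$ we have $\E f=u_s$. For a.e.\ $x\in A_s\setminus Y_s$, \eqref{fine} and Jensen's inequality give
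$$|u_s(x)-F(x)|^p\le C\delta_s(x)^p+C\int_X\one_{A_{s/2}}(x_{s/2})|F(x_{s/2})-F(x)|^p\mu(dz).$$
By \eqref{delta}, \eqref{twolayers} with $\theta=s/2$, and \eqref{negl}, it follows that $\int_A|\E f-F|^p\sd^{-p}d\mu<\infty$. Together with \eqref{oneray}, this is the first assumption of Lemma \ref{ident}, for $\kappa=\sd$ on $A$ and $\kappa=\infty$ elsewhere.

For a.e.\ $(x,z)\in\cR$ the function $g(x_\theta)$ has a simple zero at $\sigma$, and $\Gamma(x_\theta)$ agrees a.e.\ with a continuous positive function. Hence there is $a>0$ such that $\sd(x_{\sigma-t})=(a+o(1))t$ as $t\to0^+$ outside a null set. So for small $s\in S$ we have $x_{\sigma-t}\in A_s$ for a.e.\ $t\in(1.1s/a,1.2s/a)$. These intervals are disjoint, and each of them contributes at least a fixed multiple of $s^{1-p}$ to the second integral of Lemma \ref{ident}. That integral diverges, and $\Tr(\E f|_\O)=f$.
\end{proof}

\begin{Corollary}
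Assume Hypothesis \ref{HR} and let $1<p<\infty$.
\begin{itemize}
\item[(i)] A function $f$ is the trace of an element of $\bigcap_{1<q<p}W^{1,q}(\O,\mu)$ if and only if $\|f\|_{L^q(\Sigma,\rho)}+[f]_q<\infty$ for all $q\in(1,p)$.
\item[(ii)] For $u\in W^{1,p}(\O,\mu)$ let $\tilde u:=u$ in $\O$ and $\tilde u:=\E\Tr u$ in $X\setminus\O$. The linear map $u\mapsto\tilde u$ is bounded from $W^{1,p}(\O,\mu)$ to $W^{1,q}(X,\mu)$ for every $q\in(1,p)$. If $u$ is bounded, then $\tilde u\in W^{1,p}(X,\mu)$.
\end{itemize}
\end{Corollary}

\begin{proof}
The trace is bounded from $W^{1,p}(\O,\mu)$ to $L^r(\Sigma,\rho)$ for all $1\le r<p$ \cite[Cor.~4.2]{CL}. So (i) follows from Proposition \ref{trace} and Theorem \ref{ThR}. For the same reason $\E\Tr$ is bounded from $W^{1,p}(\O,\mu)$ to $W^{1,q}(X,\mu)$. The function $u-\E\Tr u\in W^{1,q}(\O,\mu)$ has null trace, so its null extension belongs to $W^{1,q}(X,\mu)$, with the same norm \cite[Prop.~4.10]{CL}. Adding $\E\Tr u$ to it we get $\tilde u$. If $u$ is bounded, then so is $\Tr u$ (truncate an approximating sequence), and the argument works with $q=p$.
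\end{proof}

\section{Examples}

\subsection{Halfspaces}

Let $\O=\{\hat h>0\}$, with $\hat h\in X^*$ and $|h|=1$, and take $x_0=h$. Then $\Sigma=Y:=\ker\hat h$, and $1\le\Gamma\le2$ in $\O$. The measure $\omega$ is $\mu_Y/2$, where $\mu_Y$ is the law of $x-\hat h(x)h$.

Here $\cot\sigma=-\hat h(z)/\hat h(x)$. So $(\cot\sigma,\cot\sigma')$ has a bivariate Cauchy law, and near the origin the density of $(\sigma,\sigma')$ is comparable to $\sigma\sigma'(\sigma+\sigma')^{-3}$. Given $(\sigma,\sigma')$, the exit points form a Gaussian pair with marginals $\mu_Y$ and correlation $\cos\theta:=\cos\sigma\cos\sigma'$. Near the origin we pass to polar coordinates in the variables $(\sin\sigma,\cos\sigma\sin\sigma')$, whose radius is $\sin\theta$. We find that $\theta$ is comparable to $\sigma+\sigma'$ and has a density bounded above and below. Therefore $\|f\|_{B_p}^p$ is equivalent to
$$\int_Y|f|^pd\mu_Y+\int_0^1\int_Y\int_Y|f(y\cos\theta+z\sin\theta)-f(y)|^p\,\mu_Y(dy)\,\mu_Y(dz)\,\frac{d\theta}{\theta^p}.$$
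This describes the interpolation space of \cite[\S5.1]{CL} by integrals over $Y\times Y$. Gaussian Besov classes on a linear space are studied in \cite{Kos}; we include this case to show what \eqref{semi} means for a flat boundary.

\subsection{Balls in Hilbert spaces}

Let $X$ be a Hilbert space, let $Q$ be the covariance of $\mu$, and let $\O$ be the open unit ball. We take $x_0=0$ and put $k(x):=\|Q^{1/2}x\|$. Then $g=1-\|x\|$ and $|Dg|=k/\|x\|$. The exit time is the first positive root of $\|x\cos\theta+z\sin\theta\|^2=1$.

\begin{Proposition}
For $1<p<\infty$ the range of the trace operator on $W^{1,p}(\O,\mu)$ consists of the functions $f$ such that
$$[f]_p^p+\int_{\{\|y\|=1\}}\frac{|f(y)|^p}{\|Q^{1/2}y\|^{p-1}}\,\rho(dy)<\infty ,$$
and this expression is equivalent to $\|f\|_{B_p}^p$.
\end{Proposition}

\begin{proof}
In the notation of \eqref{San}, let $x$ be the origin of the ray $R_{-\theta}(y,w)$. Then $k(y)\le k(x)+C\theta(1+\|w\|)$ and $k(x)\le\Gamma(x)$. Hence $\theta+k(y)\le C(1+\|w\|)(\theta+\Gamma(x))$. Since $\int_0^\infty(\theta+k)^{-p}d\theta=k^{1-p}/(p-1)$, formula \eqref{San} bounds the second term of \eqref{norm} by $C\int_\Sigma|f|^pk^{1-p}d\rho$.

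For the converse we use the identity $\int_\Sigma\varphi|DG|\,d\rho=\int_\O(\langle D\varphi,DG\rangle+\varphi LG)\,d\mu$, valid for Lipschitz $\varphi\ge0$ \cite[Prop.~4.1]{CL}. Here $G=\|x\|^2-1$, so $|DG|=2k$ and $LG$ is bounded in $\O$. Take $\varphi=(1-\chi(5\|x\|/2))|u|^p(k+\eps)^{-p}$, with $u$ smooth and cylindrical. As $k$ and $|Dk|$ are bounded in $\O$, letting $\eps\to0$ we get
$$\int_\Sigma|u|^pk^{1-p}d\rho\le C\int_{\{1/2\le\|x\|<1\}}\big(|u|^{p-1}k^{1-p}|Du|+|u|^pk^{-p}\big)d\mu .$$
On this region $g\le1/2$ and $|Dg|\le2k$. By H\"older's inequality and Lemma \ref{weight}, the right hand side is at most $C\|u\|^p_{W^{1,p}(\O,\mu)}$. The estimate extends to all $u$ by density, and we conclude with Theorem \ref{ThC}.
\end{proof}

In particular the trace is bounded into $L^p(\Sigma,\rho)$ for every $p>1$, as asked in \cite{CL}. See \cite{WZZ,WYZZZ} for the related extension and trace results mentioned in the introduction.

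\subsection{Convex sets of paths}

Let $\mu$ be the Wiener measure on $X=\{x\in C([0,1]):\,x(0)=0\}$, and let $\O=\{\max|x|<1\}$, $x_0=0$. Theorem \ref{ThC} applies with
$$g(x)+|Dg(x)|=1-\max|x|+\sqrt{t^*(x)},$$
where $t^*(x)$ is the almost surely unique time at which $|x|$ is maximal. Indeed the minimum that defines $g(x)$ is attained by one of the functions $x\mapsto1\pm x(t)$ with $t=t^*(x)$, and the variance of $x(t)$ is $t$. For $\O=\{\min x>-1\}$ the weight is $1+\min x+\sqrt{t_*(x)}$, where $t_*(x)$ is the time of the minimum.

\subsection{The condition $r>p$}

We show that Theorem \ref{ThR} is false for $r=p$. Let $\mu$ be the standard Gaussian measure on $\R^2$. All our functions depend only on the first coordinate, and we denote by $x,z,z'$ the first coordinates of the corresponding points. The function $G=\cos(\pi\log_4(1+x^2))$ satisfies Hypothesis \ref{HR}. The part of $\O$ where $x>0$ consists of strips $a_j<x<b_j$, with $b_j\ge2a_j\ge2$ and $b_j\to\infty$. Let $f=c_j$ on the line $x=b_j$, and $f=0$ on the rest of $\Sigma$. Then $\|f\|_{L^p(\rho)}^p=(2\pi)^{-1/2}\sum_j|c_j|^pe^{-b_j^2/2}$.

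Only the pairs of rays that leave a strip through opposite sides contribute to $[f]_p$. In the $j$-th strip, those with $\sigma+\sigma'>1/10$ give at most $C|c_j|^p\omega\{x=b_j\}\le C|c_j|^pe^{-b_j^2/2}$. If $\sigma+\sigma'\le1/10$, subtracting the equations of the two exit points gives $(|z|+|z'|)(\sigma+\sigma')\ge b_j/4$. Thus $(\sigma+\sigma')^{-1}\le2(|z|+|z'|)$ and $z^2+z'^2\ge3b_j^2$, so these pairs give at most $C|c_j|^pe^{-b_j^2}$. Hence $[f]_p\le C\|f\|_{L^p(\rho)}$.

On the other hand, $|u(b)|\le\int_{b-1}^b(|u|+|u'|)\,dt$, and H\"older's inequality yields
$$b^{p-1}e^{-b^2/2}|u(b)|^p\le C\int_{b-1}^b(|u|^p+|u'|^p)\,e^{-t^2/2}dt,\qquad b\ge2 .$$
Integrating in the second coordinate, we see that $f$ can be a trace only if $\sum_jb_j^{p-1}|c_j|^pe^{-b_j^2/2}<\infty$. Since $b_j\to\infty$, we can choose $(c_j)$ so that $f\in L^p(\Sigma,\rho)$ and $[f]_p<\infty$, while $f$ is not the trace of any element of $W^{1,p}(\O,\mu)$.

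\end{document}
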